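\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm D}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\XX}{\mathscr X}
\newcommand{\EE}{\mathscr E}
\newcommand{\NN}{\mathcal N}
\newcommand{\dg}{\mathfrak d}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Generic uniqueness of BV solutions to rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BV solutions describe the vanishing-viscosity limits of rate-independent systems with nonconvex energy. Their existence theory gives convergence along subsequences, and leaves open whether a single evolution is selected. We study this question in finite dimensions.

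If the dissipation potential is polyhedral, for instance the $\ell^1$ norm, we prove that for all smooth energies outside a meagre and Haar null set the BV solution is unique and has finitely many jumps. No convexity, order structure or bound on the dimension is needed. The whole family of viscous approximations then converges, and so do the time-discrete ones.

If the boundary of the elastic domain has a smooth curved piece, uniqueness fails for an open set of energies. Among semialgebraic dissipation potentials, generic uniqueness therefore characterizes the polyhedral ones.
\end{abstract}
\maketitle

\section{Introduction}

Quasistatic models of dry friction, plasticity and hysteresis lead to the inclusion
\begin{equation}\label{DN0}\tag{DN$_0$}
\partial\Psi_0(u'(t))+\D E(t,u(t))\ni0,\qquad t\in(0,T);
\end{equation}
see \cite{MR15}. Here $u$ takes values in $X=\R^n$, the energy $E$ is smooth, and the dissipation potential $\Psi_0$ is the support function of a convex body $K$, the \emph{elastic domain}. If $E(t,\cdot)$ is not convex, solutions may have to jump, and \eqref{DN0} does not say where to. Following Efendiev and Mielke \cite{EM06}, one adds a small viscosity,
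\begin{equation}\label{DNe}\tag{DN$_\eps$}
\partial\Psi_0(u_\eps'(t))+\eps u_\eps'(t)+\D E(t,u_\eps(t))\ni0,
\end{equation}
or solves, with a time step $\tau\ll\eps$, the incremental problems
\begin{equation}\label{IP}\tag{IP$_\eps$}
U^i\in\operatorname*{Argmin}_{U\in X}\Big\{\Psi_0(U-U^{i-1})+\frac{\eps}{2\tau}|U-U^{i-1}|^2+E(i\tau,U)\Big\}.
\end{equation}
Mielke, Rossi and Savar\'e \cite{MRS12} introduced \emph{BV solutions} and proved that all limit points of both approximations belong to this class. The theory now covers infinite-dimensional and multi-rate systems \cite{MRS16,MR23}. These convergence results hold along subsequences. Viscosity, however, is introduced in order to single out one evolution. Our aim is to find out when the notion of BV solution does so.

\smallskip\paragraph{\textbf{Earlier uniqueness results.}}
Uniqueness is known for smooth uniformly convex energies \cite{MT04,BKS04}, for which there are no jumps. One-dimensional BV solutions under monotone loading are characterized in \cite{RS13}. In general BV solutions are not unique, which is an obstacle in optimal control, for example \cite{KT18}. The most one can hope for is uniqueness for generic data.

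The closest results concern the case without friction, $\Psi_0=0$. Zanini \cite{Zan07} obtained a unique limit with finitely many jumps, assuming that degenerate critical points are transversal folds and that jumps end in nondegenerate minima. The transversality conditions are generic \cite{ARS15}; see \cite{AR17,ARS26} for compactness results under weaker assumptions. In that setting the state moves on a fixed curve of critical points. With friction, the equilibria fill a region of full dimension and the solution has memory. The active constraints may change infinitely often, and jumps may accumulate. We know of no published uniqueness theorem for \eqref{DN0} which allows for jumps in dimension $n\ge2$.

\smallskip\paragraph{\textbf{A dichotomy.}}
The answer depends on the shape of $K$. Theorem~\ref{thm:main}, our main result, states:
\begin{quote}
\emph{If $K$ is a polytope, then for a generic smooth energy the BV solution is unique and has finitely many jumps.}
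\end{quote}
Here ``generic'' holds both in the sense of Baire category and in the sense of measure. The theorem covers $\ell^1$ dissipation with $\ell^2$ viscosity, the discrete form of the model case of \cite{MRS12}, as well as other laws with finitely many slip directions. It removes the subsequences from both convergence theorems of \cite{MRS12}.

The assumption on $K$ cannot be dropped. By Theorem~\ref{thm:curved}, one smooth curved piece of $\partial K$ produces a continuum of BV solutions for an open set of energies. This applies to the Euclidean ball in every dimension $n\ge2$.

\smallskip\paragraph{\textbf{Ideas of the proof.}}
Three points have to be settled.

First, stability can be lost abruptly when a new constraint becomes active. The velocity then solves a complementarity problem with an indefinite matrix, the classical source of bifurcation in plasticity \cite{Hil58,NT89}. But the matrix has Lorentzian signature, and the incoming velocity forces every solution into the same light cone. Hence there is either exactly one continuous continuation or exactly one jump. The underlying convexity property of forms with one negative eigenvalue is known from quadratic programming \cite{CF72}. We pass to the nonlinear problem by a monotonicity formula in the spirit of Weiss \cite{Wei99}.

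Second, these events must not accumulate. Near a possible accumulation point the solution moves in the span of one normal cone, and its other components are fixed by the past. Perturbing the energy only in the future makes the limit point at most simply degenerate. Two Lyapunov functions for the viscous \emph{velocity} then exclude accumulation. One of them is a Rayleigh quotient, as in the log-convexity method of Agmon and Nirenberg \cite{AN67}.

Third, jumps must end in stable states. The jump dynamics is only Lipschitz and its equilibria are not isolated. We therefore replace the usual stable manifold argument by a two-solution estimate for an indefinite quadratic form.

The counterexample for curved $K$ is a \emph{folded node}. This singularity is well known in slow-fast and Filippov systems \cite{SW01,KH16}. We show that the gradient structure of \eqref{DN0} admits it whenever $K$ has curvature.

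\smallskip\paragraph{\textbf{Scope and open questions.}}
We work in finite dimensions and with a Hilbertian viscosity norm. Genericity refers to perturbations of the whole function $E(t,u)$. We do not prove it within the smaller class $W(u)-\ell(t)\cdot u$. For curved $K$ we do not determine which BV solutions are limits of \eqref{DNe}.

\subsection*{Plan of the paper}
Section~\ref{s:2} fixes the setting and Section~\ref{s:3} states the results. Local uniqueness is proved in Section~\ref{s:4}, and accumulation is excluded in Section~\ref{s:5}. Section~\ref{s:6} contains the genericity arguments and the proof of the main theorem. Section~\ref{s:7} treats curved elastic domains. Four technical lemmas, which do not depend on Sections~\ref{s:3}--\ref{s:7}, are collected in Section~\ref{s:8}.

\section{BV solutions and polyhedral dissipation potentials}\label{s:2}

\subsection{Dissipation and energy functionals}
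Let $K\subset X$ be compact and convex, with $0$ in its interior (it is called $K^*$ in \cite{MRS12}), and let $\Psi_0(v)=\max_{w\in K}w\cdot v$. We write $N_K(w)$ for the normal cone, $\Pi_K$ for the metric projection, and $G(w):=w-\Pi_Kw$. For a smooth energy we set
\[
w(t,u):=-\D E(t,u),\qquad A(t,u):=\D^2E(t,u),\qquad b(t,u):=\partial_tw(t,u).
\]
Then \eqref{DN0} means $w\in K$ and $u'\in N_K(w)$, while \eqref{DNe} is the ordinary differential equation $\eps u_\eps'=G(w(t,u_\eps))$.

Fix $T>0$, $u_0\in X$, and a function $E_0\in C^\infty([0,T]\times X)$ with $E_0\ge-c$ and $|\partial_tE_0|\le c(1+E_0^+)$ for some $c$. Let $\XX$ be the separable Fr\'echet space of smooth functions on $[0,T]\times X$ which vanish at infinity together with all derivatives. Our energies range over $\EE:=E_0+\XX$. We denote by $u_\eps$ the solution of \eqref{DNe} with $u_\eps(0)=u_0$. It satisfies
\begin{equation}\label{energy}
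\frac{d}{dt}E(t,u_\eps)+\Psi_0(u_\eps')+\eps|u_\eps'|^2=\partial_tE(t,u_\eps),
\end{equation}
so that $u_\eps$ and its variation are bounded uniformly in $\eps$. The letter $c$ stands for positive constants which may change from line to line.

\begin{definition}[Negligible sets]
A subset of $\EE$ is \emph{negligible} if it is meagre and Haar null. The latter means that it lies in a universally measurable set $N$ such that, for some Borel probability measure $\mu$ on $\XX$, we have $\mu\{\varphi:E+\varphi\in N\}=0$ for every $E\in\EE$.
\end{definition}

Countable unions of negligible sets are negligible \cite{Chr72,HSY92}.

\subsection{Parametrized solutions}
A \emph{state} is a point $(t,u)\in[0,T]\times X$. It is \emph{admissible} if $w(t,u)\in K$.

\begin{definition}[Paths]
A \emph{path} is a Lipschitz curve $(\sft,\sfu)$ of states such that, almost everywhere, $\sft'\ge0$, $\sft'+|\sfu'|=1$, and, with $w=w(\sft,\sfu)$,
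\[
\sfu'\in N_K(w)\quad\text{if }w\in K,\qquad\qquad \sft'=0,\ \ \sfu'=G(w)/|G(w)|\quad\text{if }w\notin K.
\]
A \emph{solution path} starts at $(0,u_0)$ and ends at time $T$.
\end{definition}

These are the parametrized solutions of \cite[Cor.~5.5]{MRS12}, normalized by arclength. We use the following results of \cite{MRS12}, with the numbering of the arXiv version.
\begin{itemize}
\item[(M1)] The BV solutions with datum $u_0$ are the functions $u$ with $u(0)=u_0$ whose graph lies in a solution path (Theorem~5.8).
\item[(M2)] Every sequence of solutions of \eqref{DNe} with $\eps\to0$ and initial data tending to $u_0$ has a subsequence converging pointwise to a BV solution (Theorem~4.10). The same holds for the piecewise constant interpolants of \eqref{IP} if also $\tau/\eps\to0$ (Theorem~4.11).
\end{itemize}
In particular, from every state there issues a path which reaches time $T$.

On each connected component of $\{w\notin K\}$, a path has constant time $t$ and is a reparametrized \emph{orbit}, that is, a nonconstant solution of
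\begin{equation}\label{orbit}
\vartheta'(s)=G(w(t,\vartheta(s))).
\end{equation}
The equilibria of \eqref{orbit} are the admissible states, so an orbit takes infinite time to leave or to reach one. We say that $\vartheta$ \emph{emanates} from $\vartheta(-\infty)$ if this limit exists. We identify orbits which differ by a shift of $s$. Since $\frac{d}{ds}E(t,\vartheta)=-\Psi_0(\vartheta')-|\vartheta'|^2$, every orbit has finite forward length. It therefore converges, as $s\to+\infty$, to an admissible \emph{landing point} of lower energy.

\subsection{Normal cones and degeneracies}
In the rest of this section, and in Sections~\ref{s:4}--\ref{s:6} and~\ref{s:8}, $K$ is a polytope. Its normal cones form a finite family $\mathfrak F$ of pointed polyhedral cones, which is closed under taking faces. For $\sigma\in\mathfrak F$ we use the following notation:
\begin{itemize}
\item $V_\sigma$ is the span of $\sigma$, $P_\sigma$ is the orthogonal projection onto $V_\sigma$, and $A_\sigma:=P_\sigma A|_{V_\sigma}$;
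\item $\ri\sigma$ is the relative interior, and $\sigma^\circ$ is the polar cone of $\sigma$ in $V_\sigma$;
\item $F_\sigma:=\{w\in K:\sigma\subset N_K(w)\}$. This is a face of $K$, and its affine hull has the form $\{w:P_\sigma w=f_\sigma\}$.
\end{itemize}
We say that $\rho'$ \emph{covers} $\rho$ if $\rho$ is a facet of $\rho'$. In that case $\nu_{\rho\rho'}$ is the unit vector of $V_{\rho'}$ which is orthogonal to $V_\rho$ and points to the side of $\rho'$.

Let $w_*\in K$ and $C=N_K(w_*)$. For $w$ near $w_*$ and $\zeta=P_C(w-w_*)$ we have
\begin{equation}\label{local}
G(w)=\Pi_C\zeta,\qquad w\in K\iff\zeta\in C^\circ,\qquad N_K(w)=\{e\in C:e\cdot\zeta=0\}\ \text{ if }w\in K.
\end{equation}
For $v\in C$ let $\rho(v)$ be the face of $C$ with $v\in\ri\rho(v)$. If $v=\Pi_Cz$, then $v=P_{\rho(v)}z$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Hence, for a Lipschitz curve $z$ and $v=\Pi_Cz$,
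\begin{equation}\label{chain}
v'=P_{\rho(v)}z'\quad\text{a.e.}
\end{equation}

With $C$ we associate the following polynomials in a symmetric matrix $A$ and a vector $b$:
\begin{itemize}
\item $p_\rho:=\det A_\rho$, for each face $\rho\ne\{0\}$ of $C$;
\item $q_{\rho\rho'}$, the determinant of the map $V_\rho\times\R\to V_{\rho'}$, $(v,\mu)\mapsto P_{\rho'}(Av-\mu b)$, for each pair of faces of $C$ such that $\rho'$ covers $\rho$.
\end{itemize}
Let $\dg_C=\dg_C(A,b)$ be the number of these polynomials which vanish at $(A,b)$.

\subsection{Strictly stable states, folds and corners}
When we work near an admissible state $(t_*,u_*)$, the symbols $w_*,A,b$ without arguments denote values at that state, and $C:=N_K(w_*)$.

\begin{definition}\label{def:states}
An admissible state is
\begin{itemize}
\item \emph{strictly stable} if $A$ is positive definite on $V_C$;
\item a \emph{fold} if $A_C$ is positive semidefinite, its kernel is spanned by a unit vector $k\in\ri C$, and $b\cdot k>0$, $\alpha:=\D^3E[k,k,k]<0$;
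\item a \emph{corner} if $\dg_C=0$, $A$ is not positive definite on $V_C$, and $C$ has a facet $\sigma$ such that $A$ is positive definite on $V_\sigma$ and, with $\nu:=\nu_{\sigma C}$,
\[
v^-:=A_\sigma^{-1}P_\sigma b\in\sigma,\qquad\beta:=\nu\cdot(b-Av^-)>0.
\]
\end{itemize}
\end{definition}

At a fold, a sliding motion loses its stiffness continuously. At a corner, a sliding motion of velocity $v^-$ activates one more constraint, which destroys positive definiteness. By \eqref{local}, all admissible states near a strictly stable one are strictly stable.

Near an admissible state, an orbit gives a solution $z=P_C(w(t,\vartheta)-w_*)$, $v=\vartheta'$ of
\begin{equation}\label{F}\tag{F$_\gamma$}
z'=P_C(-Av+f),\qquad v=\Pi_Cz\ne0,\qquad|f|\le\tfrac\gamma4|v|.
\end{equation}
Here $\gamma>0$ can be taken as small as we wish by shrinking the neighbourhood. Lemma~\ref{lem:ray} describes the solutions of \eqref{F} in terms of the Rayleigh quotient $R:=v\cdot Av/|v|^2$.

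\section{Generic uniqueness and the viscous limit}\label{s:3}

\begin{theorem}[Generic uniqueness]\label{thm:main}
Let $K$ be a polytope. For every $E\in\EE$ outside a negligible set the following holds.
\begin{enumerate}
\item There is exactly one solution path.
\item Its set $J$ of jump times is a finite subset of $[0,T)$. Each jump consists of one orbit, which lands at a strictly stable state. Except for a possible jump at $t=0$, this orbit emanates from a fold or a corner.
\item All BV solutions with datum $u_0$ coincide on $[0,T]\setminus J$ with one locally Lipschitz solution $u$ of \eqref{DN0}. The state $(t,u(t))$ is strictly stable for all but finitely many $t$.
\end{enumerate}
\end{theorem}

At a jump time a BV solution may take any value on the orbit, so this is the strongest possible form of uniqueness. By (M2), it has the following consequence.

\begin{corollary}[Convergence without subsequences]
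For $E$ as in Theorem~\ref{thm:main} and every $t\in[0,T]\setminus J$, the solutions of \eqref{DNe} converge to $u(t)$ as $\eps\to0$. The interpolants of \eqref{IP} converge to $u(t)$ as $\eps\to0$ and $\tau/\eps\to0$. In both cases it is enough that the initial data tend to $u_0$.
\end{corollary}

\begin{theorem}[Curvature destroys uniqueness]\label{thm:curved}
Suppose that, near one of its points, $\partial K$ is a smooth hypersurface with nonzero second fundamental form. Then there is a nonempty open set of energies in $\EE$, each of which has a continuum of solution paths and of BV solutions with datum $u_0$.
\end{theorem}

\begin{corollary}[Dichotomy]
Let $K$ be semialgebraic. The solution path is unique for all energies outside a negligible set if and only if $K$ is a polytope.
\end{corollary}

\begin{proof}
The set $\partial K$ is the closure of finitely many connected smooth hypersurfaces which are relatively open in it. If all of them are flat, then $\partial K$ is covered by finitely many supporting hyperplanes and $K$ is a polytope. Otherwise Theorem~\ref{thm:curved} applies, and a nonempty open set is not meagre.
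\end{proof}

\section{Local uniqueness}\label{s:4}

\subsection{Strictly stable states}

\begin{lemma}\label{lem:struct}
Let $(t_*,u_*)$ be an admissible state at which no $p_\rho$ vanishes. There are an open neighbourhood $\NN$ and a constant $L$ with the following property. As long as it stays in $\NN$, a path issuing from an admissible state consists of the graph of an $L$-Lipschitz solution of \eqref{DN0}, possibly reduced to a point, followed by at most one piece of an orbit. If $v\cdot Av\ge0$ on $C$, no orbit emanates from a state in $\NN$.
\end{lemma}

\begin{proof}
Consider an orbit emanating from a state in $\NN$. By Lemma~\ref{lem:ray}(3), it has $R\le-\gamma$ and increasing speed as long as it stays in $\NN$. Thus it cannot land before leaving $\NN$, and it cannot exist if $v\cdot Av\ge0$ on $C$.

On the admissible part of the path put $\rho=\rho(\sfu')$. Then $\rho\subset N_K(w)$, so $P_\rho w=f_\rho$. Differentiating on the set where $\rho$ takes a given value, we get
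\begin{equation}\label{slide}
P_\rho\big(\sft'\,b(\sft,\sfu)-A(\sft,\sfu)\sfu'\big)=0\quad\text{a.e.}
\end{equation}
Since $A_\rho$ is invertible and $\sfu'\in V_\rho$, this gives $|\sfu'|\le L\sft'$.
\end{proof}

The next estimate is due to Mielke and Theil \cite{MT04}.

\begin{lemma}\label{lem:MT}
Let $A$ be positive definite on a subspace $V$. Two Lipschitz solutions of \eqref{DN0} near $(t_*,u_*)$, with the same initial state and with velocities in $V$, coincide.
\end{lemma}

\begin{proof}
Put $\Delta=u_1-u_2\in V$, $w_i=w(t,u_i)$ and $\Phi=(w_2-w_1)\cdot\Delta\ge c|\Delta|^2$. We have
\[
w_2-w_1=A(t,u_1)\Delta+O(|\Delta|^2),\qquad(w_2-w_1)'=A(t,u_1)\Delta'+O(|\Delta|).
\]
Hence $\Phi'=2(w_2-w_1)\cdot\Delta'+O(|\Delta|^2)\le c\Phi$, by the monotonicity of $N_K$. Gronwall's lemma gives $\Phi=0$.
\end{proof}

Taking $V=V_C$ and using Lemma~\ref{lem:struct}, we obtain:

\begin{proposition}\label{prop:stable}
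Near a strictly stable state, a path issuing from an admissible state is the graph of a Lipschitz solution of \eqref{DN0}. It consists of strictly stable states and is determined by its initial state.
\end{proposition}

\subsection{Corners}
The \emph{rate problem} at a corner is to find $v$ such that
\begin{equation}\label{RP}
v\in C,\qquad d:=P_C(b-Av)\in C^\circ,\qquad d\cdot v=0.
\end{equation}

\begin{lemma}[Light-cone lemma]\label{lem:lorentz}
At a corner, suppose that \eqref{RP} has a solution $v^+$, and let $\sigma^+=\rho(v^+)$. Then $v^+$ is the only solution, $A$ is positive definite on $V_{\sigma^+}$, and $v\cdot Av\ge0$ on $C$.
\end{lemma}

\begin{proof}
We work in $V_C$ and write $A,b$ for $A_C,P_Cb$. The form $Q(x)=x\cdot Ax$ is nondegenerate, not positive definite, and positive definite on the hyperplane $V_\sigma$. So it has exactly one negative direction, and $\Lambda:=\{x:Q(x)<0,\ \nu\cdot x>0\}$ is one of its two open light cones. Recall that
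\begin{equation}\label{rCS}
x\cdot Ay\le-\sqrt{Q(x)Q(y)}\quad\text{for }x,y\in\Lambda,
\end{equation}
with equality only for parallel vectors. Recall also that $Q$ is positive definite on the $A$-orthogonal complement of any vector of $\Lambda$.

The vector $A^{-1}\nu$ is $A$-orthogonal to $V_\sigma$, so $\nu\cdot A^{-1}\nu=Q(A^{-1}\nu)<0$. Therefore
\[
x^-:=v^--A^{-1}b=-\beta A^{-1}\nu\in\Lambda.
\]
Let $v^+$ solve \eqref{RP}, and put $x:=v^+-A^{-1}b$, so that $Ax=-d$. Then $\nu\cdot x=\nu\cdot v^++\nu\cdot x^->0$. Since $x=v^+-v^-+x^-$, we also have
\[
Q(x)=-d\cdot x=d\cdot v^-+x\cdot Ax^-=d\cdot v^--\beta\,\nu\cdot x<0.
\]
Thus $x\in\Lambda$. As $Ax=-d$ is orthogonal to $V_{\sigma^+}$, the form $Q$ is positive definite on $V_{\sigma^+}$. A vector $e\in C$ with $Q(e)<0$ would belong to $\Lambda$, and \eqref{rCS} would contradict $e\cdot Ax=-d\cdot e\ge0$.

Finally, let $v_1,v_2$ be two solutions, with corresponding $d_i$ and $x_i\in\Lambda$. Then $(x_2-x_1)\cdot Ax_1=-d_1\cdot v_2\ge0$, and symmetrically. Hence
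\[
x_1\cdot Ax_2\ge\max\{Q(x_1),Q(x_2)\}\ge-\sqrt{Q(x_1)Q(x_2)}.
\]
By \eqref{rCS}, the vectors $x_1,x_2$ are parallel and $Q(x_1)=Q(x_2)$. So $v_1=v_2$.
\end{proof}

\begin{proposition}\label{prop:corner}
Let $(t_*,u_*)$ be a corner with $t_*<T$.
\begin{enumerate}
\item If \eqref{RP} is solvable, no orbit emanates from the corner. All paths issuing from it initially follow one Lipschitz graph, whose states for $t>t_*$ are strictly stable.
\item Otherwise exactly one orbit emanates from the corner, and every path issuing from the corner begins with it.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a Lipschitz solution of \eqref{DN0} issuing from the corner. Put $r=t-t_*$, $y=u-u_*\in C$ and $\zeta=P_C(w-w_*)\in C^\circ$. Then
\[
\zeta=P_C(rb-Ay)+O(r^2),\qquad\zeta'=P_C(b-Ay')+O(r),\qquad\zeta\cdot y'=0.
\]
It follows that $(\zeta\cdot y)'=b\cdot y-Ay\cdot y'+O(r^2)=b\cdot y-r\,b\cdot y'+O(r^2)$. With $B(r)=\int_0^rb\cdot y$, integration gives
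\[
0\le-\frac{\zeta\cdot y}{r^3}=\frac{d}{dr}\Big(\frac{B}{r^2}\Big)+O(1).
\]
As $B/r^2$ is bounded, the function $g=-\zeta\cdot y/r^2\ge0$ satisfies $\int_0g\,dr/r<\infty$. Since $|g'|\le c/r$, we get $g\to0$ as $r\to0$. Hence every limit point of $y/r$ solves \eqref{RP}.

\step{Ad (1).} By Lemmas~\ref{lem:lorentz} and~\ref{lem:struct}, no orbit emanates near the corner, and all paths are Lipschitz graphs there. Along each of them $y/r\to v^+$ and $\zeta/r\to d$. Since $\dg_C=0$, Lemma~\ref{lem:alg}(3) shows that $d\cdot e<0$ for all $e\in C\setminus\sigma^+$. Applying this to the edges of $C$ and using \eqref{local}, we find $N_K(w)\subset\sigma^+$ for small $r>0$. These states are therefore strictly stable. Any two paths coincide initially, by Lemma~\ref{lem:MT} with $V=V_{\sigma^+}$. Proposition~\ref{prop:stable} extends this to a common interval.

\step{Ad (2).} No Lipschitz solution issues from the corner. By Lemma~\ref{lem:struct}, every path begins with an emanating orbit. Let $\vartheta_1,\vartheta_2$ be two such orbits, and put $y_i=\vartheta_i-u_*$. Near $s=-\infty$, Lemma~\ref{lem:ray}(3) gives $R\le-\gamma$. Hence $y_i'\notin\sigma$, that is, $\nu\cdot y_i'>0$.

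For small $h>0$, shift the orbits so that $\nu\cdot y_1(0)=\nu\cdot y_2(0)=h$. By Lemma~\ref{lem:ray}(1), $|y_i(s)|\le c|y_i'(0)|e^{\gamma s/2}$ for $s\le0$, and $y_i'(0)\to0$ as $h\to0$. We apply Lemma~\ref{lem:two} on $(-\infty,0]$ with $s_1=0$, $\mu=0$ and $\omega=c(|y_1|+|y_2|)$. For $\Delta=y_1-y_2$ it gives
\[
\Delta(0)\cdot A\Delta(0)\le\kappa|\Delta(0)|^2,
\]
where $\kappa\to0$ as $h\to0$. But $\Delta(0)\in V_\sigma$, where $A$ is positive definite. So $\Delta(0)=0$ and the orbits coincide.
\end{proof}

\subsection{Folds}

\begin{proposition}\label{prop:fold}
Exactly one orbit emanates from a fold $(t_*,u_*)$ with $t_*<T$, and every path issuing from the fold begins with it.
\end{proposition}

\begin{proof}
Near the fold, such a path consists of states $(t_*+r,u_*+y)$ with $r\ge0$ and $y\in V_C$. We claim that only the fold itself is admissible among these states. Write $y=\xi k+y_\perp$ with $y_\perp\perp k$, and let $\zeta=P_C(w-w_*)$. Then
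\[
\zeta=rP_Cb-A_Cy_\perp+O(r^2+|y|^2),\qquad k\cdot\zeta=r\,b\cdot k-\tfrac12\D^3E[y,y,k]+O(r^2+r|y|+|y|^3).
\]
If $\zeta\in C^\circ$, then $k\cdot\zeta\le-c|\zeta|$, because $k\in\ri C$. The second expansion gives $r+|\zeta|=O(|y|^2)$, and then the first gives $y_\perp=O(|y|^2)$. Thus
\[
0\ge k\cdot\zeta=r\,b\cdot k+\tfrac12|\alpha|\xi^2+O(|y|^3),
\]
which forces $r=0$ and $y=0$. This proves the claim, so every path begins with an emanating orbit.

At a fold, $p_C$ is the only vanishing $p_\rho$, and $R\ge0$. By Lemma~\ref{lem:ray}(2),(3), near $s=-\infty$ an emanating orbit has $\vartheta'\in\ri C$ and $k\cdot\vartheta'>0$. There it solves the smooth equation $\vartheta'=P_C(w(t_*,\vartheta)-w_*)$.

Shift two such orbits so that $k\cdot(\vartheta_i(0)-u_*)=h$, with $h>0$ small. Their difference $\Delta=\xi k+\Delta_\perp$ solves $\Delta'=-\bar A(s)\Delta$ in $V_C$, where $\bar A(s)$ is close to $A_C$ for $s\le0$. Hence $g=|\Delta_\perp|^2-\xi^2$ satisfies $g'\le0$ wherever $g\ge0$. Since $g(-\infty)=0$, we get $g(0)\le0$. As $\xi(0)=0$, it follows that $\Delta(0)=0$.
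\end{proof}

\section{Losses of stability do not accumulate}\label{s:5}

\begin{definition}\label{def:gen}
A state $(t_0,a)$ is \emph{generic for $E$} if, for every $\sigma\in\mathfrak F$, every state $(t,x)\in(t_0,T]\times(a+V_\sigma)$ with $w(t,x)\in F_\sigma$ has the following properties, where $C=N_K(w(t,x))$:
\begin{itemize}
\item[(G1)] $\dim C-\dim\sigma+\dg_C\le1$, and this number is $0$ if $t=T$;
\item[(G2)] if $p_\sigma=0$, then $\D^3E[k,k,k]\ne0$ for a vector $k$ spanning $\ker A_\sigma$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:approach}
Let $t_*\in(0,T]$, and suppose that all solution paths coincide on $\{t<t_*\}$. Let $\Sigma$ be the set of times at which this common part contains a state that is not strictly stable, and suppose that $\Sigma$ has no accumulation point in $[0,t_*)$. For $t\notin\Sigma$ let $(t,u(t))$ be the state at time $t$, and put $u_*=u(t_*-)$. Suppose that $(t_0,u(t_0))$ is generic for every rational $t_0\in(0,t_*)\setminus\Sigma$.

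Then $\Sigma$ is finite, and $(t_*,u_*)$ is strictly stable, a fold or a corner. If $t_*=T$, it is strictly stable.
\end{proposition}

\begin{proof}
The state $(t_*,u_*)$ is admissible. If it is strictly stable, $\Sigma$ is finite by Proposition~\ref{prop:stable}. By (M1) and (M2), $u_\eps(t)\to u(t)$ for $t\in[0,t_*)\setminus\Sigma$. We study $u$ through these approximations.

\step{Step 1: localization.} By \eqref{energy},
\[
\operatorname{Var}(u_\eps;[t_1,t_2])\le c\big(E(t_1,u_\eps(t_1))-E(t_2,u_\eps(t_2))\big)+c(t_2-t_1).
\]
For $t_1<t_2<t_*$ outside $\Sigma$, the limit of the right-hand side is small if $t_1$ is close to $t_*$. Hence, given $\eta>0$, there are $t_1<t_*$ and times $T_\eps\uparrow t_*$ with the following property. For small $\eps$, the graph of $u_\eps$ over $[t_1,T_\eps]$ has length at most $\eta$ and lies within distance $\eta$ of $(t_*,u_*)$.

By \eqref{local}, $u_\eps'\in C$ on this interval, so the increments of $u$ lie in $C$. The faces $\rho(u_*-u(t))$ therefore decrease as $t\uparrow t_*$, and are eventually equal to one face $\sigma$. For a rational $t_0\notin\Sigma$ close to $t_*$ we have $u_*\in u(t_0)+V_\sigma$ and $w_*\in F_\sigma$. Thus (G1) and (G2) hold at $(t_*,u_*)$ with this $\sigma$. In particular $\dg_C\le1$.

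We now use the fast time $s=t/\eps$, and put $v=du_\eps/dt$ and $z=P_C(w(t,u_\eps)-w_*)/\eps$. Then
\begin{equation}\label{layer}
\frac{dz}{ds}=P_C\big(b(s)-A(s)v\big),\qquad v=\Pi_Cz,\qquad|v|\le c/\eps.
\end{equation}
The coefficients $A(s),b(s)$ are $O(\eta)$-close to $A,b$, and their total variation is $O(\eta)$. The constants $\gamma,M_0,M_1,\kappa$ below depend only on $C,A,b$, and $\eta$ is chosen after them.

\step{Step 2: large velocities.} Fix a small $\gamma$ as in Lemma~\ref{lem:ray}. For suitable $M_0$ and small $\eta$, equation \eqref{layer} has the form \eqref{F} wherever $|v|>M_0$. Suppose that $|v|>M_0$ and $|R|>\gamma$ at some time. By Lemma~\ref{lem:ray}(1), $|v|$ then grows exponentially from that time on, forwards if $R<-\gamma$ and backwards if $R>\gamma$. Since $|v|\le c/\eps$, this can happen only within $s$-distance $O(|\log\eps|)$ of the endpoints. We discard these two pieces, and one more unit of $s$ at each end. Their $t$-length tends to $0$.

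Since $|dv/ds|\le c(1+|v|)$, there is $M_1$ such that $|v(s)|\ge M_1$ implies $|v|>M_0$ on $[s-1,s+1]$. By Lemma~\ref{lem:ray}(2), the value $|v|\ge M_1$ can occur only if a face $\rho_0$ has $p_{\rho_0}=0$, with a unit kernel vector $k\in\ri\rho_0$. Moreover,
\begin{equation}\label{fast}
|v|\ge M_1\quad\Longrightarrow\quad v\in\ri\rho_0,\quad v/|v|=k+O(\sqrt\gamma).
\end{equation}
At such times \eqref{chain} gives
\[
\frac{d}{ds}(k\cdot v)=b\cdot k+O\big(\eta(1+|v|)\big),
\]
and $b\cdot k\ne0$ by Lemma~\ref{lem:alg}(2). For small $\eta$, the level $k\cdot v=2M_1$ can therefore be crossed in one direction only. We pass to a subsequence of $\eps$ and to a subinterval $[t_2,T_\eps]$, with $t_2<t_*$ fixed and new times $T_\eps\to t_*$. On it one of the following holds throughout:
\[
\text{(I)}\quad|v|\le4M_1,\qquad\qquad\text{(II)}\quad k\cdot v\ge2M_1.
\]

\step{Step 3: case (I).} Let $Z$ be the set of $v\in C$ such that $P_\rho(b-Av)=0$ for some face $\rho\ni v$. A face with $p_\rho\ne0$ contributes at most one point. A face with $p_\rho=0$ contributes none, by Lemma~\ref{lem:alg}(2). So $Z$ is finite. Fix $\kappa>0$ so small that the balls of radius $2\kappa$ around the points of $Z$ are disjoint.

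By \eqref{chain}, $dv/ds=P_{\rho(v)}(b(s)-A(s)v)$. Hence, for small $\eta$, compactness gives $|dv/ds|\ge c_\kappa>0$ whenever $\operatorname{dist}(v,Z)\ge\kappa$. The bounded function $I(s)=\frac12v\cdot A(s)v-b(s)\cdot v$ satisfies
\[
\frac{dI}{ds}=-\Big|\frac{dv}{ds}\Big|^2+O\Big(\Big|\frac{dA}{ds}\Big|+\Big|\frac{db}{ds}\Big|\Big),\qquad\text{so that}\qquad\int\Big|\frac{dv}{ds}\Big|^2ds\le c.
\]
Thus, outside the $\kappa$-neighbourhood of $Z$, the curve $v$ spends a bounded $s$-time and covers a bounded distance. In particular it passes from one ball to another a bounded number of times. Along a subsequence, the corresponding values of $t$ converge. We conclude that $u$ is Lipschitz on some interval $(t_3,t_*)$, and that there is $\bar v\in Z$ with $|u'-\bar v|\le\kappa$ a.e.\ on it.

For a.e.\ $t$ in this interval put $\rho_t=\rho(u'(t))$. By \eqref{slide}, $P_{\rho_t}(b-A\bar v)=O(\kappa+\eta)$. There are finitely many faces and finitely many points in $Z$. So, for small $\kappa$ and $\eta$, the face $\rho_t$ belongs to
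\[
\mathcal P:=\{\rho:\ \bar v\in\rho,\ P_\rho(b-A\bar v)=0\}.
\]
By Lemma~\ref{lem:alg}(3), $\mathcal P$ consists of $\rho(\bar v)$ and of at most one larger face, and of $\rho(\bar v)$ alone if $\dg_C=0$. As $u_*-u(t)=\int_t^{t_*}u'$, it follows that $\sigma\in\mathcal P$, and that $\rho_t=\sigma$ for times arbitrarily close to $t_*$. The states at these times are strictly stable, so $A_\sigma$ is positive semidefinite. A face in $\mathcal P$ has $p_\rho\ne0$, as we saw above. Hence $A_\sigma$ is positive definite.

If $A$ is positive definite on $V_C$, we are done. Otherwise $C\ne\sigma$, and (G1) shows that $t_*<T$, that $C$ covers $\sigma$, and that $\dg_C=0$. Then $\mathcal P=\{\sigma\}$ and $\rho_t=\sigma$ a.e. By \eqref{slide}, $u'(t)\to A_\sigma^{-1}P_\sigma b=\bar v=v^-$, and therefore
\[
P_C(w(t,u(t))-w_*)=(t-t_*)(\beta+o(1))\,\nu.
\]
This vector lies in $C^\circ$, so $\beta\ge0$. Also $\beta\ne0$, because $q_{\sigma C}\ne0$. Thus $(t_*,u_*)$ is a corner. For $t<t_*$ close to $t_*$ the normal cone is $\sigma$ and the state is strictly stable, so $\Sigma$ is finite.

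\step{Step 4: case (II).} By \eqref{fast}, the velocities $v$ lie in a fixed closed convex subset of $\ri\rho_0$, on which $k\cdot v>0$. So do the difference quotients of $u$ on $(t_2,t_*)\setminus\Sigma$. Hence $\sigma=\rho_0$, and (G1) gives $C=\sigma$ and $t_*<T$. For a.e.\ $t$ we have $u'\in\ri\sigma$. It follows that $P_\sigma w=f_\sigma$ and, by strict stability, that $A(t,u(t))$ is positive definite on $V_\sigma$.

Since $b\cdot k\ne0$, the set $\{(t,x):x\in u_*+V_\sigma,\ P_\sigma w(t,x)=f_\sigma\}$ is a smooth curve near $(t_*,u_*)$. In the parameter $\xi=k\cdot(x-u_*)$ it is given by
\[
x=u_*+\xi k+O(\xi^2),\qquad t=t_*+\frac{\alpha\,\xi^2}{2\,b\cdot k}+O(\xi^3),
\]
where $\alpha=\D^3E[k,k,k]\ne0$ by (G2). Along this curve, the least eigenvalue of the Hessian on $V_\sigma$ is $\alpha\xi+O(\xi^2)$. Our solution lies on the curve, with $\xi<0$ and $t<t_*$. This forces $\alpha<0$ and $b\cdot k>0$, so $(t_*,u_*)$ is a fold. The branch $\xi<0$ is a graph over $t$ and consists of strictly stable states. So $\Sigma$ is finite in this case too.
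\end{proof}

\section{Genericity}\label{s:6}

Fix a rational $t_0\in(0,T)$. Let $\mathscr S_{t_0}$ be the set of $E\in\EE$ for which $U(E):=\lim_{\eps\to0}u_\eps(t_0)$ exists. Since $u_\eps(t_0)$ is continuous in $(\eps,E)$, the set $\mathscr S_{t_0}$ and the map $U$ are Borel. Neither is affected by perturbations of $E$ which vanish for $t\le t_0$.

Each exceptional set below is defined by the existence of a point, or of a continuous curve, satisfying Borel conditions. It is therefore analytic, and we can test its negligibility by Lemma~\ref{lem:probe}. All cut-off functions are taken from a fixed countable family.

\subsection{Local degeneracies}

\begin{proposition}\label{prop:gen1}
The set of $E\in\mathscr S_{t_0}$ for which $(t_0,U(E))$ is not generic is negligible.
\end{proposition}

\begin{proof}
It suffices to treat the set $N$ of energies for which (G1) or (G2) fails with given $\sigma$ and $C$, at a state with $t>t_0+1/m$ and $|x|<m$. Let $\chi$ be a cut-off which equals $1$ on this region and vanishes for $t\le t_0$. Let $L$ be the space of products of $\chi$ with polynomials in $(t,x)$ of degree at most $3$.

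Fix $E\in N$. Then $a=U(E+\varphi)$ does not depend on $\varphi\in L$. At each state of the region, the affine map sending $\varphi$ to the values $(w,A,b,\D^3E)$ of $E+\varphi$ is onto. Hence the triples $(t,x,\varphi)$ with $t<T$, $x\in a+V_\sigma$ and $P_Cw=f_C$ form a manifold of dimension
\[
\dim L+1-(\dim C-\dim\sigma),
\]
on which $(A,b,\D^3E)$ is a submersion. For $t=T$ the same holds with one dimension less.

The failure of (G2), with a one-dimensional kernel, is a semialgebraic condition of codimension $2$. Together with Lemma~\ref{lem:alg}(1), this shows that the triples at which (G1) or (G2) fails lie in countably many manifolds of dimension less than $\dim L$. Their projection to $L$ is a $\sigma$-compact null set, and Lemma~\ref{lem:probe} applies.
\end{proof}

\subsection{Landing points}

\begin{proposition}\label{prop:gen2}
Let $N$ be the set of $E\in\mathscr S_{t_0}$ which have a path of the following kind. It issues from $(t_0,U(E))$ and runs through strictly stable states to a fold or corner $(t_*,u_*)$, with $t_0<t_*<T$. It then follows an orbit $\vartheta$ whose landing point $u_+$ has not been visited earlier by $\sfu$, and $(t_*,u_+)$ is not strictly stable. Then $N$ is negligible.

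The set of $E$ for which $w(0,u_0)\notin K$, and the orbit starting at $(0,u_0)$ lands at a state that is not strictly stable, is also negligible.
\end{proposition}

\begin{proof}
We prove the first statement. For the second, take $t_*=0$, $u_*=u_0$, and omit the cut-offs in time. We abbreviate $w(t_*,x)$ to $w(x)$.

Let $B\subset X$ be a rational open ball and $\sigma\in\mathfrak F$. We say that $E$ has \emph{type} $(B,\sigma)$ if it has a path as above such that
\begin{itemize}
\item up to and including $u_*$, the curve $\sfu$ stays outside $\bar B$;
\item from its first entrance into $\bar B$ on, the orbit has $\vartheta'\in\sigma$;
\item $u_+$ lies in the concentric ball $\frac12B$, and $w(u_+)\in F_\sigma$.
\end{itemize}
Every $E\in N$ has a type. Indeed, eventually $\vartheta'\in N_K(w(u_+))$, and the faces $\rho(u_+-\vartheta(s))$ decrease to a face $\sigma$. A small ball around $u_+$ then makes the first entrance as late as we wish.

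Let $\varphi$ vanish for $t\le t_0$ and for $x\notin B$, and suppose that $E$ and $E+\varphi$ both have type $(B,\sigma)$. By Propositions~\ref{prop:stable}, \ref{prop:corner} and~\ref{prop:fold}, their paths coincide up to the first entrance into $\bar B$. In particular, $t_*$ and the entrance point $x_0$ are the same for both, and both landing points lie in $x_0+V_\sigma$.

\step{Step 1: nondegeneracy.} Let $N_1(B,\sigma)$ be the set of energies of type $(B,\sigma)$ for which $N_K(w(u_+))\ne\sigma$, or $p_\rho=0$ at the landing state for some face $\rho$ of $\sigma$. Together with $w\in F_\sigma$, this is a condition of codimension at least $\dim\sigma+1$ on $(w,A)$. The landing point, however, is confined to a fixed affine space of dimension $\dim\sigma$.

Perturb $E$ by quadratic polynomials in $x$, multiplied by a cut-off which is supported in $(t_0,T]\times B$ and equals $1$ near $\{t_*\}\times\frac12B$. The dimension count of Proposition~\ref{prop:gen1} shows that $N_1(B,\sigma)$ is negligible.

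\step{Step 2: stability.} Let $N_2(B,\sigma,m)$ be the set of energies of type $(B,\sigma)$ with the following properties. At the landing state the normal cone is $\sigma$, no $p_\rho$ vanishes, and $A_\sigma$ is not positive definite. Moreover, from the first entrance into $\bar B$ on,
\begin{equation}\label{decay}
|\vartheta'(s')|\le|\vartheta'(s)|\,e^{-(s'-s)/m}\qquad\text{for }s'\ge s.
\end{equation}
By Lemma~\ref{lem:ray}(1),(3), every $E\in N$ belongs to one of the countably many sets $N_1$ or $N_2$. Fix $E\in N_2=N_2(B,\sigma,m)$. We construct $\varphi$, from a countable family, such that $E+\lambda\varphi\notin N_2$ for all small $\lambda\ne0$. Lemma~\ref{lem:probe} then completes the proof.

Let $A$ be the Hessian at $(t_*,u_+)$. Choose a rational vector $a$ such that $e:=A_\sigma^{-1}P_\sigma a$ satisfies $e\cdot Ae<0$. Choose a rational vector $\ell$ with $\ell\cdot v\ge c|v|$ on $\sigma$. Let $\chi$ be a cut-off supported in $(t_0,T]\times B$ and equal to $1$ near $(t_*,u_+)$. Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$.

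We choose, in this order, a small $\kappa>0$, a large $s_0$, a small rational $h>0$, and a rational point $x_1$ with $|x_1-\vartheta(s_0)|\le h$ and $\ell\cdot x_1\ge\ell\cdot\vartheta(s_0)$. Set
\[
\varphi(t,x):=\chi(t,x)\,\psi\Big(\frac{\ell\cdot(x-x_1)}{h}\Big)\,a\cdot(x-x_1).
\]
Since $\ell\cdot\vartheta$ increases strictly after the entrance into $\bar B$, the orbit $\vartheta^\lambda$ of $E+\lambda\varphi$ agrees with $\vartheta$ up to $s_0$.

The orbit $\vartheta$ reaches the hyperplane $\ell\cdot(x-x_1)=2h$ at a time $s_1=s_0+O(h)$. On $[s_0,s_1]$ we have $|\vartheta-x_1|=O(h)$, and so $|\D\varphi(t_*,\vartheta)|=O(1)$. The constants here depend on $s_0$ but not on $h$. By Gronwall's lemma, if $h$ and then $|\lambda|$ are small enough,
\begin{equation}\label{slab}
|\vartheta^\lambda(s_1)-\vartheta(s_1)|\le\kappa|\lambda|.
\end{equation}

Suppose now that $E+\lambda\varphi\in N_2$, with landing point $u_+^\lambda$. Put $y=\vartheta-u_+$ and $y^\lambda=\vartheta^\lambda-u_+^\lambda$. Both orbits move in $\sigma$ and satisfy \eqref{decay}, so for small $\lambda$
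\begin{equation}\label{tail}
|y(s)|+|y^\lambda(s)|\le3m|\vartheta'(s_0)|\,e^{-(s-s_1)/m}\qquad\text{for }s\ge s_1.
\end{equation}
For $s\ge s_1$ the perturbed orbit thus stays close to $u_+$, in the region where its force is $w-\lambda a$. We have $u_+^\lambda\in u_++V_\sigma$ and $P_\sigma(w(u_+^\lambda)-\lambda a)=f_\sigma=P_\sigma w(u_+)$. The inverse function theorem gives
\[
u_+^\lambda=u_+-\lambda e+O(\lambda^2).
\]
With \eqref{slab}, the difference $\Delta=y-y^\lambda$ therefore satisfies $\Delta(s_1)=-\lambda e+O(\kappa|\lambda|)$.

By \eqref{local}, $y'=\Pi_\sigma z$ and $(y^\lambda)'=\Pi_\sigma z^\lambda$, where $z=P_\sigma(w(\vartheta)-w(u_+))$ and $z^\lambda=P_\sigma(w(\vartheta^\lambda)-w(u_+^\lambda))$. Let $A^\lambda$ be the Hessian of $E$ at $(t_*,u_+^\lambda)$. Taylor's formula yields
\[
|z-z^\lambda+A_\sigma^\lambda\Delta|\le c\,(|y|+|y^\lambda|)\,(|\Delta|+|\lambda|).
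\]
For large $s_0$, \eqref{tail} allows us to apply Lemma~\ref{lem:two} on $[s_1,\infty)$ with $\mu=|\lambda|$. Since $\Delta(+\infty)=0$, we obtain
\[
0\le\Delta(s_1)\cdot A^\lambda\Delta(s_1)+\kappa\big(|\Delta(s_1)|+|\lambda|\big)^2\le\lambda^2\big(e\cdot Ae+O(\kappa)+O(|\lambda|)\big).
\]
The constant in $O(\kappa)$ depends only on $A$ and $e$. For small $\kappa$ and small $\lambda\ne0$ the right-hand side is negative, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We discard the sets of Propositions~\ref{prop:gen1} and~\ref{prop:gen2} for all rational $t_0$. We also discard the energies with $w(0,u_0)\in\partial K$. They form a negligible set, by Lemma~\ref{lem:probe} applied to cut-off linear functions. Let $E$ be any remaining energy.

Call $\bar t\in(0,T]$ \emph{regular} if the following holds. All solution paths coincide until they first reach time $\bar t$, and they arrive there at a strictly stable state. Moreover, this common part consists of strictly stable states, except for finitely many folds, corners and orbits as described in the theorem.

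If $w(0,u_0)\in K$, then $w(0,u_0)$ is an interior point of $K$ and the initial state is strictly stable. Otherwise every solution path begins with the same orbit, which lands at a strictly stable state. By Proposition~\ref{prop:stable}, all small times are regular.

Let $t_*$ be the supremum of the regular times, and let $\Sigma$ be as in Proposition~\ref{prop:approach}. For rational $t_0\in(0,t_*)\setminus\Sigma$, (M1) and (M2) show that $E\in\mathscr S_{t_0}$ and $U(E)=u(t_0)$. So $(t_0,u(t_0))$ is generic, and Proposition~\ref{prop:approach} applies.

Suppose that $t_*<T$. If $(t_*,u_*)$ is strictly stable, or a corner with solvable rate problem, then Proposition~\ref{prop:stable} or~\ref{prop:corner} gives regular times beyond $t_*$. In the remaining cases, by Propositions~\ref{prop:corner} and~\ref{prop:fold}, all solution paths follow the same orbit to a landing point $u_+\ne u_*$. For rational $t_0<t_*$ close to $t_*$, the path between $t_0$ and the jump does not visit $u_+$. Hence $(t_*,u_+)$ is strictly stable, by Proposition~\ref{prop:gen2}, and again there are regular times beyond $t_*$. This contradicts the definition of $t_*$.

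Therefore $t_*=T$, the set $\Sigma$ is finite, and $(T,u_*)$ is strictly stable. By Proposition~\ref{prop:stable}, no path continues beyond this state. This proves (1) and (2). Away from the jumps, the path is a Lipschitz graph near each strictly stable state, and also near each corner by Lemma~\ref{lem:struct}. So (3) follows from (M1).\qed

\section{Curved elastic domains}\label{s:7}

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
Near the given point $w_*$ write $K=\{g\le0\}$, where $g$ is smooth and $\nu_*:=\nabla g(w_*)$ is a unit vector. Put $S=\D^2g(w_*)$. By assumption and by convexity, there is $e\perp\nu_*$ with $e\cdot Se=4$. For a given energy define
\[
\nu=\nabla g(w),\qquad H=\nu\cdot A\nu,\qquad f=\nu\cdot b,\qquad Y=H\,\partial_t+f\,\partial_\nu,
\]
where $\partial_\nu$ is the derivative in $u$ along $\nu$. Since $\partial_t\,g(w)=f$ and $\partial_\nu\,g(w)=-H$, the vector field $Y$ preserves $g(w)$. An integral curve of $Y$ in $\Gamma=\{g(w)=0\}$ along which $f/H>0$ is the graph of a solution of \eqref{DN0}, with $u'=(f/H)\nu$. Along every integral curve,
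\[
\binom Hf'=M\binom Hf,\qquad M:=\begin{pmatrix}\partial_tH&\partial_\nu H\\ \partial_tf&\partial_\nu f\end{pmatrix}.
\]

Choose a cubic polynomial $E$ which at $(t,u)=(0,0)$ has
\[
w=w_*,\quad A=e\otimes\nu_*+\nu_*\otimes e,\quad b=-e,\quad E_{t\nu_*\nu_*}=6,\quad E_{\nu_*\nu_*\nu_*}=9,\quad E_{tt\nu_*}=3.
\]
At the origin we then have $H=f=0$, $A\nu=e$ and $\partial_t\nu=\partial_\nu\nu=-Se$. Hence, at the origin,
\[
M=\begin{pmatrix}-8+E_{t\nu_*\nu_*}&-8+E_{\nu_*\nu_*\nu_*}\\4-E_{tt\nu_*}&4-E_{t\nu_*\nu_*}\end{pmatrix}=\begin{pmatrix}-2&1\\1&-2\end{pmatrix}.
\]
Consider the sectors $\mathcal C_\pm=\{\pm H>0,\ \frac12<f/H<2\}$. In a small neighbourhood of the origin they are forward invariant under $Y$, and $|H+f|$ decreases exponentially in them. An integral curve which starts in $\mathcal C_\pm$ close to the origin therefore has length $O(|H+f|)$ and converges to a zero of $Y$.

Since $A\nu\ne0$, the set $\Gamma$ is a smooth hypersurface near the origin. Its tangent space at the origin contains $\partial_t$ and $\partial_\nu$, so $(H,f)$ is a submersion on $\Gamma$. Pick $(t_1,u_1)\in\Gamma\cap\mathcal C_+$ close to the origin. There $\partial_t\,g(w)=f>0$. So the constant function $u_1$ solves \eqref{DN0} on a short interval $[t_1-\delta,t_1]$, with $w$ in the interior of $K$ for $t<t_1$. From $t_1$ on we follow $Y$. This Lipschitz solution reaches a zero $P$ of $Y$ after a short time.

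The linearization of $Y$ at $P$ has rank two. Its nonzero eigenvalues are those of $M(P)$, which are close to $-1$ and $-3$. By the stable manifold theorem, $P$ has a two-dimensional stable manifold, tangent to $\partial_t$ and $\partial_\nu$. This manifold lies in $\Gamma$, and $(H,f)$ are local coordinates on it. Its points in $\mathcal C_-$ with a fixed small value of $H+f$ lie on a continuum of distinct integral curves. Along each of these, $t$ \emph{decreases} to its value at $P$, because $H<0$. Run backwards, they are distinct Lipschitz solutions of \eqref{DN0} issuing from $P$.

Translate $(t_1-\delta,u_1)$ to $(0,u_0)$, and use a cut-off to insert the translated polynomial into an energy of $\EE$. The construction can be confined to times smaller than $T$, and each of the solutions extends to a solution path. The argument used only that $M$ is close to the above matrix, and that the constant solution meets $\Gamma$ transversally at a point of $\mathcal C_+$ where $H+f$ is small. These properties persist under small perturbations of $E$.
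\end{proof}

\section{Auxiliary results}\label{s:8}

\subsection{The degeneracy polynomials}

\begin{lemma}\label{lem:alg}
Let $C\in\mathfrak F$.
\begin{enumerate}
\item For $j=1,2$, the algebraic set $\{(A,b):\dg_C\ge j\}$ has codimension at least $j$.
\item Suppose that $p_\rho=0$ and that no other $p_{\tilde\rho}$ vanishes. Then $\ker A_\rho$ is a line $\R k$, and $k$ lies in the span of no proper face of $\rho$. Moreover, $\nu_{\rho\rho'}\cdot Ak\ne0$ for every face $\rho'$ of $C$ covering $\rho$. If $\dg_C=1$, then also $b\cdot k\ne0$.
\item Let $\dg_C\le1$ and $v\in\ri\rho$. Then at most $\dg_C$ faces $\rho''\supsetneq\rho$ of $C$ satisfy $P_{\rho''}(b-Av)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Ad (1).} It suffices to show that the polynomials are irreducible and pairwise non-proportional. The determinant of a symmetric matrix is irreducible. Put $\nu=\nu_{\rho\rho'}$. The polynomial $q_{\rho\rho'}$ is affine in the coordinate $\nu\cdot b$, and the coefficient is a nonzero multiple of $p_\rho$ (or of $1$, if $\rho=\{0\}$). For $\rho\ne\{0\}$, this coefficient does not divide $q_{\rho\rho'}$: if $\ker A_\rho=\R k$, $\nu\cdot Ak\ne0$ and $b=k$, then $p_\rho=0\ne q_{\rho\rho'}$. Hence $q_{\rho\rho'}$ is irreducible.

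Distinct faces of $C$ have distinct spans. If $k\in V_\rho\setminus V_{\tilde\rho}$ is a unit vector, then $A=\mathrm{Id}-k\otimes k$ gives $p_\rho=0\ne p_{\tilde\rho}$. The polynomials $q$ depend on $b$, and the polynomials $p$ do not. Finally, for positive definite $A$, $q_{\rho\rho'}$ is a nonzero multiple of the linear form $b\mapsto b\cdot A_{\rho'}^{-1}\nu$. As $A$ varies, the vectors $A_{\rho'}^{-1}\nu$ span $V_{\rho'}$, and $A=\mathrm{Id}$ gives $\nu$. So $q_{\rho\rho'}$ determines the pair $(\rho,\rho')$.

\step{Ad (2).} A kernel of dimension at least two meets the span of every facet of $\rho$ nontrivially. A kernel vector in the span of a proper face makes the determinant of that face vanish. If $\nu_{\rho\rho'}\cdot Ak=0$, then $p_{\rho'}=0$. If $b\cdot k=0$, then $q_{\tilde\rho\rho}=0$ for each facet $\tilde\rho$ of $\rho$, because the map defining it takes values in $k^\perp$.

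\step{Ad (3).} For such a face $\rho''$, every face $\rho'\subset\rho''$ covering $\rho$ has $q_{\rho\rho'}=0$. If $\rho''$ does not itself cover $\rho$, it contains at least two such faces $\rho'$.
\end{proof}

\subsection{The fast dynamics}

\begin{lemma}[The Rayleigh quotient]\label{lem:ray}
Fix $C$ and $A$. For all sufficiently small $\gamma>0$, solutions of \eqref{F} have the following properties.
\begin{enumerate}
\item $R$ is strictly decreasing wherever $\frac\gamma2\le|R|\le\frac{3\gamma}2$, so it crosses the levels $\pm\gamma$ only downwards. Moreover, $(\log|v|)'\ge\gamma/2$ where $R\le-\gamma$, and $(\log|v|)'\le-\gamma/2$ where $R\ge\gamma$.
\item Suppose that at most one $p_\rho$ vanishes, and that $|R|\le\gamma$ on $[s-1,s+1]$. Then there is a face $\rho_0$ with $p_{\rho_0}=0$ and with a unit kernel vector $k\in\ri\rho_0$. Moreover,
\[
v(s)\in\ri\rho_0,\qquad v(s)/|v(s)|=k+O(\sqrt\gamma).
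\]
\item If $v\to0$ as $s\to-\infty$, then $R\le\gamma$ throughout. If no $p_\rho$ vanishes, then $v(-\infty)=0$ implies $R\le-\gamma$ throughout, and $v(+\infty)=0$ implies $R\ge\gamma$ throughout.
\end{enumerate}
The constants in $O(\cdot)$ depend only on $C$ and $A$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(v)$ and $h=P_\rho Av-Rv$, so that $h\cdot v=0$. By \eqref{chain}, almost everywhere,
\begin{equation}\label{Rprime}
(\log|v|)'=-R+\frac{f\cdot v}{|v|^2},\qquad R'=\frac{2(h\cdot f-|h|^2)}{|v|^2}\le-\frac{|h|^2}{|v|^2}+\frac{\gamma^2}{16}.
\end{equation}

\step{Ad (1).} Take $\gamma$ so small that no $A_\rho$ has a nonzero eigenvalue in $[-2\gamma,2\gamma]$. Then $\frac\gamma2\le|R|\le\frac{3\gamma}2$ implies $|h|\ge\frac\gamma2|v|$, and the claims follow from \eqref{Rprime}.

\step{Ad (2).} By \eqref{Rprime}, $\int_{s-1}^{s+1}|h|^2/|v|^2\le3\gamma$. Hence
\begin{equation}\label{small}
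\int_{s-1}^{s+1}\frac{|P_\rho Av|}{|v|}=O(\sqrt\gamma).
\end{equation}
Since $|v'|\le|P_\rho Av|+|f|$, it follows that $v=v(s)+O(\sqrt\gamma\,|v(s)|)$ on the whole interval.

On a face $\rho$ which contains no nonzero kernel vector of $A_\rho$ we have $|P_\rho Av|\ge c|v|$. By \eqref{small} and Lemma~\ref{lem:alg}(2), the face $\rho_0$ and the vector $k$ therefore exist, and $v\in\ri\rho_0$ outside a set of times of measure $O(\sqrt\gamma)$. On $\rho_0$ we have $|P_{\rho_0}Av|\ge c|v-(k\cdot v)k|$, and $-k\notin\rho_0$. So \eqref{small} also shows that, on the whole interval,
\[
v=|v(s)|\big(k+O(\sqrt\gamma)\big),\qquad z'=|v(s)|\big({-}P_CAk+O(\sqrt\gamma)\big).
\]
At times when $v\in\ri\rho_0$ we have $P_{\rho_0}z=v$. Since $P_{\rho_0}Ak=0$, we deduce that $P_{\rho_0}z(s)=|v(s)|(k+O(\sqrt\gamma))\in\ri\rho_0$.

Let $\rho'$ be a face of $C$ covering $\rho_0$, and put $\nu=\nu_{\rho_0\rho'}$. As $\nu\cdot Ak\ne0$, the function $\nu\cdot z$ is monotone on the interval. It is nonpositive whenever $v\in\ri\rho_0$, and such times occur both before and after $s$. Thus $\nu\cdot z(s)\le0$. These vectors $\nu$, together with $V_{\rho_0}$, generate the cone $C+V_{\rho_0}$. Hence $z(s)-P_{\rho_0}z(s)\in C^\circ$, which means that $v(s)=P_{\rho_0}z(s)$.

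\step{Ad (3).} Let $v(-\infty)=0$. If $R(s)>\gamma$, then by (1) $R>\gamma$ and $|v|$ is decreasing on $(-\infty,s]$, which is impossible. If $R(s)>-\gamma$, it follows that $|R|\le\gamma$ on $(-\infty,s]$. By (2), this is impossible when no $p_\rho$ vanishes. The case $v(+\infty)=0$ is symmetric.
\end{proof}

\begin{lemma}[Two-solution estimate]\label{lem:two}
Let $y_1,y_2:[s_-,s_+]\to V_C$ satisfy $y_i'=\Pi_Cz_i$, and put $\Delta=y_1-y_2$. Suppose that, for some $\mu\ge0$, $\kappa\in(0,1]$ and $s_1\in[s_-,s_+]$,
\[
|z_1-z_2+A_C\Delta|\le\omega(s)\,(|\Delta|+\mu),\qquad\int_{s_-}^{s_+}\omega^2(s)\,(1+|s-s_1|)\,ds\le\frac\kappa4.
\]
Then
\[
\Delta(s_+)\cdot A\Delta(s_+)\le\Delta(s_-)\cdot A\Delta(s_-)+\kappa\big(|\Delta(s_1)|+\mu\big)^2.
\]
This extends to an infinite endpoint at which $\Delta$ has a limit.
\end{lemma}

\begin{proof}
Put $r=z_1-z_2+A_C\Delta$ and $I=\int_{s_-}^{s_+}|\Delta'|^2$. The projection onto a closed convex set satisfies $(z_1-z_2)\cdot\Delta'\ge|\Delta'|^2$. Hence
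\[
(\Delta\cdot A\Delta)'\le2r\cdot\Delta'-2|\Delta'|^2\le|r|^2-|\Delta'|^2.
\]
Since $|\Delta(s)|\le|\Delta(s_1)|+\sqrt{|s-s_1|\,I}$, we have $\int|r|^2\le\frac\kappa2\big((|\Delta(s_1)|+\mu)^2+I\big)$. Integration proves the estimate. For an infinite endpoint, pass to the limit from finite intervals.
\end{proof}

\subsection{A criterion for negligibility}

\begin{lemma}\label{lem:probe}
Let $N\subset\EE$ be analytic, and let $\mathscr L$ be a countable family of nonzero finite-dimensional subspaces of $\XX$. Suppose that for every $E\in N$ there are $L\in\mathscr L$ and a neighbourhood $O$ of $0$ in $L$ such that $\{\varphi\in O:E+\varphi\in N\}$ lies in a $\sigma$-compact Lebesgue null subset of $L$. Then $N$ is negligible.
\end{lemma}

\begin{proof}
Analytic sets have the Baire property and are universally measurable \cite{Kec95}. If $N$ is not meagre, it is comeagre in some nonempty open set $\mathscr U$. By the Kuratowski--Ulam theorem, there is $E\in N\cap\mathscr U$ such that $N$ is comeagre in $\mathscr U\cap(E+L)$ for every $L\in\mathscr L$. This contradicts the hypothesis, since $\sigma$-compact null sets are meagre.

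Let $(\varphi_i)$ list bases of all $L\in\mathscr L$. Let $\mu$ be the law of $\sum_i\xi_i\varphi_i$, where the $\xi_i$ are independent and uniformly distributed on intervals so short that the series always converges. By inner regularity, it suffices to show that every compact $N'\subset N$ is null for every translate of $\mu$.

For $L\in\mathscr L$, let $N'_L$ be the set of $E\in N'$ such that $\{\varphi\in L:E+\varphi\in N'\}$ has Lebesgue measure zero near $0$. These Borel sets cover $N'$, and $N'_L$ meets each coset of $L$ in a Lebesgue null set. By Fubini's theorem, $N'_L$ is null for every translate of $\mu$.
\end{proof}

\end{document}
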